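\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hs}{\mathcal H_{\rm sym}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[The converse of Ramanujan's Master Theorem]{The converse of Ramanujan's Master Theorem\\ for the classical symmetric spaces}
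\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 43A85; Secondary 33C67, 33C52, 32D15}
\keywords{Ramanujan's Master Theorem, Paley--Wiener theorem, symmetric spaces, Jacobi polynomials, functions of the second kind, Mehler and Neumann formulas}

\begin{abstract}
Ramanujan's Master Theorem for symmetric spaces computes the noncompact spherical transform of a spherical Fourier series whose coefficients admit a holomorphic interpolation. For the classical root systems, in every rank, we prove a Master Theorem which is an equivalence: the coefficients admit an interpolation in a symmetric Hardy class if and only if the series continues, with prescribed decay, to an explicit product domain. The interpolating function is given by a contour integral. For type $BC$ we also obtain the higher-rank analogue of Bertram's kernel, together with its Mehler and Neumann formulas. These results address two problems posed by \'Olafsson and Pasquale.
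\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Let $A<\pi$ and $0<\delta\le1$, and let $a$ be holomorphic for $\Re\la>-\delta$, with $|a(\la)|\le Ce^{-P\Re\la+A|\Im\la|}$. Ramanujan's Master Theorem, as proved by Hardy \cite{Hardy}, says that
$f(x)=\sum_{m\ge0}(-1)^ma(m)x^m$
continues along the positive axis and that
$$\int_0^\infty f(x)x^{-\la}\,\frac{dx}{x}=-\frac{\pi}{\sin\pi\la}\,a(\la),\qquad -\delta<\Re\la<0 .$$
This theorem has a classical converse, which belongs to the circle of results of Le Roy, Lindel\"of and Carlson; see \cite{Lindelof,Boas}. Up to arbitrarily small changes of the constants, the functions $f$ which occur are exactly those that are holomorphic on the union of the disc $|x|<e^P$ and the sector $|\arg x|<\pi-A$, and are $O(|x|^{-\delta})$ at infinity. So the hypothesis on the coefficients is equivalent to a geometric property of $f$.

Bertram \cite{Bertram} read Ramanujan's formula as a relation between Fourier series on a compact symmetric space $X_U$ and Fourier integrals on its noncompact dual $X_G$, and proved it in rank one. \'Olafsson and Pasquale obtained a Master Theorem in every rank \cite{OP}, and then for root systems with continuous multiplicities \cite{OP2}. Two further problems are raised in \cite[\S8]{OP}. The first is of Paley--Wiener type: which functions on $X_U$ have Fourier coefficients coming from a Hardy class? The second is to find in higher rank a counterpart of Bertram's kernel $(z+w)^{-2\rho}$, and of the formulas of Mehler and Neumann which give its transforms on $X_G$ and on $X_U$.

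In this paper we treat these problems for the classical root systems. For type $BC_l$, an invariant function on $X_U$ is a symmetric function of $l$ variables $z_j\in[-1,1]$, and $X_G$ corresponds to $z_j\in[1,\infty[$. We consider expansions in Jacobi polynomials
$$f=\sum_{\mu_1\ge\dots\ge\mu_l\ge0}(-1)^{\mu_1+\dots+\mu_l}\,d_0(\mu)\,a(\mu+\rho)\,p_\mu ,$$
where $d_0$ is an explicit normalizing factor. Our main result, Theorem \ref{thm:main}, states that $a\mapsto f$ is a \emph{bijection} from a Hardy class of symmetric functions onto the space of all symmetric holomorphic functions, with a given decay, on the $l$-th power of an explicit neighborhood of $[-1,\infty[$. The three parameters $A,P,\delta$ are the same on both sides. The inverse map is a contour integral, and the transform of $f$ on $X_G$ is given by a formula of Ramanujan's type. Theorem \ref{thm:kernel} provides the kernel and the Mehler and Neumann formulas. Theorem \ref{thm:cones} is the counterpart of the main theorem for type $A$.

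The sign and the Hardy class used here are not those of \cite{OP}, and there is a reason for the change. For type $C_l$ or $BC_l$ with $l\ge2$, the class of \cite{OP} contains no nonzero function which is holomorphic with the required decay on a product of cut planes; see Remark \ref{rem:OP}. In particular it does not contain the kernel. We do not characterize that class, and we do not treat the exceptional root systems.

In rank one, converse theorems of this kind are due to Stein and Wainger \cite{SW} and to Bros and Viano \cite{BV}, and the contour integral is known as the Froissart--Gribov formula. A related formula for conformal blocks, which are of type $BC_2$, appears in \cite{CH,IS}. Direct Master Theorems for symmetric cones, Hermitian spaces and line bundles are in \cite{DGR,Ding,PR}. We know of no earlier converse for irreducible spaces of rank greater than one.

The main difficulty has no counterpart in rank one. The series converges when all the $z_j$ are near $[-1,1]$, and the residue theorem continues it to the points where all the $z_j$ are near $[1,\infty[$. Neither representation reaches the mixed points of the product domain. We reach them first for $A=0$, by removing a slit. We then pass to general $A$ by exponentiating the Cherednik operators on spaces of holomorphic functions. This is possible because their reflection parts are bounded on suitable unions of products of nested domains.

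Several tools are taken from earlier work. The functions of the second kind are, up to normalization, the $\Theta$-spherical functions of \cite{Pasquale}, which originate in the theory of ordered symmetric spaces \cite{FHO}. Sums of residues along chains of poles are familiar from \cite{Stokman}. Kernel identities for operators of type $BC$ go back to \cite{Mimachi}; see also \cite{HL}. At the base point, Mehler's formula becomes a special case of an integral computed by Zhang \cite{Zhang}.

Section \ref{s:prelim} collects the known facts that we use, and Section \ref{s:statement} contains the statements. After some estimates in Section \ref{s:estimates}, we construct the functions of the second kind in Section \ref{s:Q}, prove a residue formula in Section \ref{s:residue} and study multipliers in Section \ref{s:mult}. The two theorems for type $BC$ are proved in Sections \ref{s:proof} and \ref{s:kernel}. Section \ref{s:cones} deals with type $A$, and Section \ref{s:further} lists some remaining questions.

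\subsection*{Notation}
We write $\Z^+=\{0,1,2,\dots\}$, $\one=(1,\dots,1)$, $\tr\la=\la_1+\dots+\la_l$ and $\la_{ij}=\la_i-\la_j$. The form $\inner{\cdot}{\cdot}$ on $\C^l$ is bilinear and $\|\cdot\|$ is the Hermitian norm. The set of partitions $\mu_1\ge\dots\ge\mu_l\ge0$ is $\Lambda^+$, and $|\mu|=\tr\mu$ for $\mu\in\Z^l$. ``Symmetric'' refers to the permutation group $S_l$, and ``periodic'' means $2\pi i$-periodic in each variable. The constants $C$ and $N$ may change from line to line.

\section{Preliminaries}\label{s:prelim}

\subsection{Root systems and symmetric spaces}
Let $R^+=R_A^+\cup R_N^+$, where
$$R_A^+=\{e_i-e_j:i<j\},\qquad R_N^+=\{e_j,\,2e_j\}\cup\{e_i+e_j:i<j\},$$
and let $W=S_l\ltimes\{\pm1\}^l$. The positive chamber is $\mathfrak a^+=\{\theta_1>\dots>\theta_l>0\}$, and $t^+$ is the dominant element of the orbit of $t\in\R^l$. Fix real numbers
$$k>0,\qquad \alpha\ge\beta\ge-\tfrac12 .$$
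The roots $e_j$, $2e_j$, $e_i\pm e_j$ have multiplicities $k_\gamma=\alpha-\beta$, $\beta+\frac12$, $k$, respectively. Put
$$\rho_0=\tfrac12(\alpha+\beta+1),\qquad \rho_j=\rho_0+(l-j)k,\qquad s=2\rho_0+(l-1)k .$$
Then $\rho=\frac12\sum_{R^+}k_\gamma\gamma=\rho^A+\frac s2\one$, where $\rho^A$ is the contribution of $R_A^+$. On $\mathfrak a^+$ let $\Delta=\Delta_A\Delta_N$, with
$$\Delta_A=\prod_{\gamma\in R_A^+}\big(2\sinh\tfrac\gamma2\big)^{2k},\qquad
\Delta_N=e^{s\tr\theta}\prod_{\gamma\in R_N^+}(1-e^{-\gamma})^{2k_\gamma},$$
and let $L=\Delta^{-1}\sum_j\partial_j\Delta\partial_j$. The factor $\Delta_N$ is holomorphic for $\Re\theta_j>0$. We also use the coordinates $x_j=e^{\theta_j}$ and $z_j=\cosh\theta_j$.

If the numbers $2k_\gamma$ are the root multiplicities of a symmetric space, then $L$ is its radial Laplacian. Imaginary $\theta$ describes $X_U$ and real $\theta$ describes $X_G$. This setting includes all simply connected spaces of type $C_l$ or $BC_l$, hence the irreducible Hermitian spaces and the quaternionic Grassmannians. The value $\beta=-\frac12$ gives the types $B_l$ and $D_l$: functions of the principal angles on real Grassmannians, and ${\rm O}(n)$-invariant class functions on ${\rm SO}(n)$.

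\subsection{Hypergeometric functions}
The facts in this subsection and the next are from \cite[Part I]{HS} and \cite{Opdam}, unless another source is given. The Cherednik operators
$$T_\xi=\partial_\xi+\sum_{\gamma\in R^+}k_\gamma\gamma(\xi)\frac{1-r_\gamma}{1-e^{-\gamma}}-\inner\rho\xi$$
commute. Let $G_\la$ be the solution of $T_\xi G_\la=\inner\la\xi G_\la$ with $G_\la(0)=1$, and let $\varphi_\la$ be its average over $W$. Both are entire in $\la$ and continuous in the multiplicities, and $\varphi_{w\la}=\varphi_\la$. For real $t$,
\begin{equation}\label{eq:real}
|G_\la(t)|\le \min\big\{|W|^{1/2},\ C(1+\|t\|)^Ne^{-\inner\rho{t^+}}\big\}\ \max_{w\in W}e^{\Re\inner{w\la}t};
\end{equation}
the second bound is due to Schapira \cite{Schapira}.

The functions $u_w(\theta)=G_\la(w^{-1}\theta)$, $w\in W$, satisfy
\begin{equation}\label{eq:KZ}
\partial_\xi u_w=\inner{w\la}\xi u_w-\frac12\sum_{\gamma\in R^+}k_\gamma\gamma(\xi)
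\Big[\coth\frac{\gamma(\theta)}2\,(u_w-u_{r_\gamma w})-\sgn(w^{-1}\gamma)\,u_{r_\gamma w}\Big].
\end{equation}
This system is a flat connection. For every local solution $u$, the sum $\sum_wu_w$ solves the hypergeometric system with parameter $\la$. In particular it is an eigenfunction of $L$ with eigenvalue $\inner\la\la-\inner\rho\rho$. Along the segment $\tau\theta$, $0<\tau\le1$, the coefficients $\gamma(\theta)\coth(\tau\gamma(\theta)/2)$ of \eqref{eq:KZ} are holomorphic in $\theta$ as long as $|\Im\gamma(\theta)|<2\pi$ for all $\gamma$. Hence $G_\la$ and $\varphi_\la$ are holomorphic on this tube, which is $\{|\Im\theta_j|<\pi\}$.

For generic $\la$, the Harish-Chandra series $\Phi_{w\la}=e^{w\la-\rho}(1+\cdots)$ form a basis of solutions for $\Re\theta\in\mathfrak a^+$, and $\varphi_\la=\sum_wc(w\la)\Phi_{w\la}$. Here $c=c_Ac_N$, with
\begin{align*}
c_A(\la)&=\prod_{i<j}\frac{\Gamma(\la_{ij})}{\Gamma(\la_{ij}+k)},\\
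c_N(\la)&=c_0\prod_{i<j}\frac{\Gamma(\la_i+\la_j)}{\Gamma(\la_i+\la_j+k)}
\prod_j\frac{2^{-2\la_j}\Gamma(2\la_j)}{\Gamma(\la_j+\rho_0)\Gamma\big(\la_j+\frac{\alpha-\beta+1}2\big)} .
\end{align*}
The constant $c_0$ is fixed by $c(\rho)=1$ if $\rho_0>0$, and by continuity if $\rho_0=0$. If $F$ is a $W$-invariant Schwartz function on $i\R^l$ and
\begin{equation}\label{eq:inversion}
f(\theta)=\frac1{|W|(2\pi i)^l}\int_{i\R^l}F(\la)\varphi_\la(\theta)\frac{d\la}{c(\la)c(-\la)},
\quad\text{then}\quad F(\la)=\int_{\mathfrak a^+}f\,\varphi_{-\la}\,\Delta\,d\theta ;
\end{equation}
see also \cite{Schapira}.

The same facts hold for $R_A^+$ and $S_l$ acting on $\C^l$. We mark the corresponding objects with a superscript $A$. The $c$-function is then $c_A/c_A(\rho)$, the tube is $\{|\Im\theta_{ij}|<2\pi\}$, and $G^A_\la(\theta+\tau\one)=e^{\tau\tr\la}G^A_\la(\theta)$.

\subsection{Jacobi and Jack polynomials}
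The Jacobi polynomials $p_\mu=\sum_{\nu\in W\mu}e^{\nu}+\cdots$, $\mu\in\Lambda^+$, form an orthogonal basis of the $W$-invariant part of $L^2(\mathbb T,|\Delta|)$, where $\mathbb T=(i\R/2\pi i\Z)^l$. They are continuous in $\alpha$, have nonnegative coefficients, and satisfy $Lp_\mu=(\|\mu+\rho\|^2-\|\rho\|^2)p_\mu$. If $\rho_0>0$, then $\varphi_{\mu+\rho}=c(\mu+\rho)p_\mu$; in the geometric cases this is the spherical function of $X_U$. It follows that, locally uniformly in $\alpha\ge\beta$,
\begin{equation}\label{eq:pbound}
|p_\mu(\theta)|\le C(1+|\mu|)^Ne^{|\mu|\max_j|\Re\theta_j|}.
\end{equation}
For real $\xi$ the operator $T_\xi$ is symmetric on $C^1(\mathbb T)$; a detailed proof is in \cite[\S2]{LR}. There is an orthogonal basis of trigonometric polynomials $E_\nu$, $\nu\in\Z^l$, with $T_\xi E_\nu=\inner{\wt\nu}\xi E_\nu$. The exponents of $E_\nu$ lie in the convex hull of $W\nu$. Moreover $\wt\nu\in W(\nu^++\rho)$, and $\wt\nu=\nu-\rho$ if $\nu$ is antidominant. Finally, $p_\mu$ is a combination of the $E_\nu$ with $\nu\in W\mu$.

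For type $A$ the symmetric polynomials are the monic Jack polynomials $J_\mu(x)$, defined for all $\mu_1\ge\dots\ge\mu_l$ in $\Z^l$. With $\la=\mu+\rho$,
\begin{gather}
\varphi^A_{\pm\la}(\theta)=e^{\pm\frac s2\tr\theta}\,\frac{J_\mu(x^{\pm1})}{J_\mu(\one)},\qquad J_\mu(\one)=\frac{c_A(\rho)}{c_A(\la)},\label{eq:Jack}\\
\frac1{l!(2\pi i)^l}\int_{\mathbb T}J_\nu(x)J_\mu(x^{-1})|\Delta_A|\,d\theta
=\frac{\delta_{\mu\nu}}{c_A(\la)}\prod_{i<j}\frac{\Gamma(\la_{ij}+1-k)}{\Gamma(\la_{ij}+1)};\label{eq:Jacknorm}
\end{gather}
see \cite[VI.10]{Macdonald}. The polynomial $p_\mu$ has degree $|\mu|$ in $z$, and its part of highest degree is $J_\mu(2z)$ \cite{BO}. Equivalently, its part of highest total degree in $x$ is $J_\mu(x)$.

\section{Statement of the Master Theorem and its converse}\label{s:statement}

\noindent
Let $0\le A<\pi$, $P>0$ and $\delta>0$. The \emph{symmetric Hardy class} $\Hs(A,P,\delta)$ consists of the symmetric holomorphic functions $a$ on $\{\Re\la_j>-\delta\}$ such that, for every small $\eps>0$,
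$$|a(\la)|\le C_\eps\prod_{j=1}^le^{-(P-\eps)\Re\la_j+(A+\eps)|\Im\la_j|}\qquad(\Re\la_j\ge-\delta+\eps).$$
On the geometric side, put
$$D(A,P)=\big\{\theta\in\C:\ |\Re\theta|<P\ \text{ or }\ \dist(\Im\theta,\pi+2\pi\Z)>A\big\}$$
and
$$\omega_\delta(\theta)=\exp\big(-\inner{\rho+\delta\one}{(\Re\theta)^+}\big).$$
The class $\cO(A,P,\delta)$ consists of the periodic, $W$-invariant holomorphic functions $f$ on $D(A,P)^l$ such that, for every small $\eps>0$,
$$|f|\le C_\eps\,\omega_{\delta-\eps}\qquad\text{on }D(A+\eps,P-\eps)^l .$$

For $\mu\in\Lambda^+$ and $\la=\mu+\rho$, define a generalized factorial $h_\mu$ and the factor $d_0(\mu)$ by
$$\frac1{h_\mu}=\prod_{i<j}\frac{\Gamma(\la_{ij}+1)}{\Gamma(\la_{ij}+1-k)}\prod_j\frac1{\Gamma(\la_j-\rho_0+1)},
\qquad d_0(\mu)=\frac1{h_\mu}\prod_j\Gamma(\la_j+1).$$
The factor $d_0$ is positive and has polynomial growth. Set
$$g(\zeta)=\Gamma(\rho_0-\zeta)\Gamma(1+\zeta),\qquad b(\la)=c_N(-\la)\prod_jg(\la_j).$$
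The \emph{function of the second kind} is
\begin{equation}\label{eq:Q}
Q_\la=\sum_{\sigma\in S_l}c_A(-\sigma\la)\,\Phi_{-\sigma\la},
\end{equation}
continued holomorphically as in Proposition \ref{prop:Q}.

Finally, let $0<r<P$ and $A<A'<A''<\pi$. Let $\chi$ be a smooth even convex function on $]-A'',A''[$ which equals $r$ on $[-A',A']$ and tends to $+\infty$ at $\pm A''$. The Hankel contour $\mathcal C$ is the curve $y\mapsto\chi(y)+i(\pi+y)$.

\begin{Thm}[The Master Theorem and its converse]\label{thm:main}
Let $0\le A<\pi$, $P>0$ and $0<\delta\le1/(2l)$.
\begin{enumerate}
\item For $a\in\Hs(A,P,\delta)$ the series
\begin{equation}\label{eq:series}
f_a=\sum_{\mu\in\Lambda^+}(-1)^{|\mu|}d_0(\mu)\,a(\mu+\rho)\,p_\mu
\end{equation}
converges normally for $|\Re\theta_j|<P$, and its sum extends to an element of $\cO(A,P,\delta)$.
\item The map $a\mapsto f_a$ is a bijection of $\Hs(A,P,\delta)$ onto $\cO(A,P,\delta)$. Its inverse is
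\begin{equation}\label{eq:FG}
a(\la)=\prod_j\frac{\Gamma(\la_j-\rho_0+1)}{\Gamma(\la_j+1)}\cdot
\frac{e^{i\pi\tr(\la-\rho)}}{l!(2\pi i)^l}\int_{\mathcal C^l}f\,Q_\la\,\Delta_N\prod_{i<j}(2-2\cosh\theta_{ij})^k\,d\theta ,
\end{equation}
where the principal branch of the power is used.
\item Let $f\in\cO(A,P,\delta)$ and let $a$ be the corresponding function. For $|\Re\la_j|<\delta$,
\begin{equation}\label{eq:master}
\int_{\mathfrak a^+}f\,\varphi_{-\la}\,\Delta\,d\theta=\sum_{\epsilon\in\{\pm1\}^l}a(\epsilon\la)\,b(\epsilon\la).
\end{equation}
The integral converges absolutely, and the singularities of the sum are removable.
\end{enumerate}
\end{Thm}

Suppose now that $\rho_0>0$. Write $(s)_\mu=\prod_j(s-(j-1)k)_{\mu_j}$ and define
\begin{equation}\label{eq:kernel}
\cK(z,w)=\prod_jw_j^{-s}\sum_{\mu\in\Lambda^+}(-1)^{|\mu|}\frac{(s)_\mu}{h_\mu}\,\frac{J_\mu(z)J_\mu(w^{-1})}{J_\mu(\one)} .
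\end{equation}
The series converges for $\max|z_j|<\min|w_j|$, by comparison with the binomial series $\prod(1-x_j)^{-s}=\sum(s)_\mu J_\mu(x)/h_\mu$. For $l=1$ it is Bertram's kernel $(z+w)^{-2\rho_0}$. For $k=\frac12,1,2$ it equals $\int\det(z+uwu^{-1})^{-s}\,du$, where $z,w$ are diagonal matrices and $u$ runs over ${\rm O}(l)$, ${\rm U}(l)$, ${\rm Sp}(l)$, respectively.

\begin{Thm}[Neumann's and Mehler's formulas]\label{thm:kernel}
Let $\rho_0>0$ and $\delta=\min\{\rho_0,1/(2l)\}$. Let $w_j=\cosh\eta_j$ with $\eta_j>0$, and put $\cK_w(\theta)=\cK(\cosh\theta,w)$. Then $\cK_w$ extends to an element of $\cO(0,\min_j\eta_j,\delta)$, and
\begin{align}
\cK_w&=C_0\sum_{\mu\in\Lambda^+}\frac{(-1)^{|\mu|}}{h_\mu}\prod_j\Gamma(\rho_0+\mu_j+\rho_j)\;Q_{\mu+\rho}(\eta)\,p_\mu\qquad\text{on }\mathbb T,\label{eq:Neumann}\\
\int_{\mathfrak a^+}\cK_w\,\varphi_{-\la}\,\Delta\,d\theta&=C_0\prod_j\Gamma(\rho_0+\la_j)\Gamma(\rho_0-\la_j)\;\varphi_\la(\eta)\qquad(|\Re\la_j|<\delta),\label{eq:Mehler}
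\end{align}
where $C_0=2^{ls}\big/\big(c_A(\rho)\prod_j\Gamma(\rho_0+\rho_j)\big)$.
\end{Thm}

\begin{Rem}
In the variable $z=\cosh\theta$, the domain $D(A,P)$ is the union of the interior of an ellipse with foci $\pm1$ and of one side of a branch of a confocal hyperbola. For $A=0$ it is the plane cut along $]-\infty,-\cosh P]$. The elements of $\cO(A,P,\delta)$ are symmetric holomorphic functions of $z_1,\dots,z_l$ in this domain. The condition $\delta>0$ is slightly stronger than square integrability on $X_G$.
\end{Rem}

\begin{Rem}\label{rem:OP}
Consider a symmetric space of type $C_l$ or $BC_l$ with $l\ge2$. In \cite{OP} the sign alternates in each of the fundamental weights $e_1+\dots+e_j$, so it equals $(-1)^{\mu_1}$. No nonzero $f_a\in\cO(0,P,\delta)$ is a series of the kind considered there.

Indeed, suppose it is one, fix $\mu$ with $a(\mu+\rho)\ne0$, and compare the coefficients at $\mu+m(e_1+e_2)$. This gives $b_1(m)=(-1)^mb_0(m)$ for $m\in\Z^+$, where $b_0(0)\neq0$. The functions $b_0,b_1$ have exponential type for $\Re m\ge0$, and their types on the imaginary axis are at most $0$ and $A_1<\pi$. Carlson's theorem applies to $e^{\mp i(\pi-A_1)m/2}(b_1-e^{\pm i\pi m}b_0)$. Hence $e^{i\pi m}b_0=b_1=e^{-i\pi m}b_0$, which forces $b_0=0$.

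For example, $\prod_j(z_j+2)^{-n}$ with $n$ large is covered by Theorem \ref{thm:main} but not by \cite{OP}.
\end{Rem}

\section{Some estimates}\label{s:estimates}

\noindent
The first lemma removes polynomial singularities from estimates of holomorphic functions.

\begin{Lemma}\label{lem:remove}
Let $\ell_1,\dots,\ell_m$ be real affine functions on $\C^l$ with gradients of length at least $1$. Let $F$ be holomorphic on a ball of center $\theta$ and radius $r\le1$, and suppose that $|F|\le M\prod_i\min(1,|\ell_i|)^{-N}$ there. Then $|F(\theta)|\le CMr^{-mN}$, where $C$ depends only on $l,m,N$.
\end{Lemma}
\begin{proof}
The function $\log|F|$ is subharmonic, and the mean of $-\log\min(1,|\ell_i|)$ over the ball is at most $C-\log r$.
\end{proof}

The next estimate is Gangolli's \cite{Gangolli}; we recall the proof.

\begin{Lemma}\label{lem:Phi}
For $\Re\theta\in\mathfrak a^+$ and $-\Re\la\in\overline{\mathfrak a^+}$, the function $\Phi_\la(\theta)$ is holomorphic in $\la$ and
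$$|\Phi_\la(\theta)|\le C\,|e^{\inner{\la-\rho}\theta}|\prod_{\gamma\in R^+}\min(1,\Re\gamma(\theta))^{-N}.$$
\end{Lemma}
\begin{proof}
Write $\Delta^{1/2}\Phi_\la=\sum_qg_qe^{\la-q}$, where $q$ runs over the sums of positive roots and $g_0=1$. The equation for $L$ gives
$\inner q{q-2\la}g_q=\sum_\gamma C_\gamma\sum_{j\ge1}j\,g_{q-j\gamma}$, with constants $C_\gamma$. Here $|\inner q{q-2\la}|\ge\|q\|^2$. So the maximum $M_n$ of $|g_q|$ over the $q$ of height $n$ satisfies $M_n\le\frac Cn\sum_{i<n}M_i$. It therefore grows polynomially in $n$, uniformly in $\la$.
\end{proof}

\begin{Lemma}\label{lem:GA}
Let $r,\eps>0$, $\delta'\ge0$ and $0\le A'<\pi$. If $\Re\la_j\ge-\delta'$, $t_j\ge r$ and $|y_j|\le A'$, then
$$|G^A_{-\la}(t+iy)|\le C\,e^{-\inner{\rho^A}{t^+}+(\delta'+\eps)\tr t}\prod_je^{-(r-\eps)\Re\la_j+(A'+\eps)|\Im\la_j|}.$$
\end{Lemma}
\begin{proof}
For $y=0$ this follows from \eqref{eq:real} and the inequality $-t_i\Re\la_j\le-r\Re\la_j+\delta't_i$. For regular $t$, integrate the system \eqref{eq:KZ} of type $A$ along $t+i\tau y$, $0\le\tau\le1$. The term containing $\la$ is diagonal, with real part at most $A'\sum|\Im\la_j|$. Since $|y_{ij}|\le2A'<2\pi$, the integral of the norm of the other terms is at most $C-C\sum_{i<j}\log\min(1,|t_{ij}|)$. Gronwall's inequality gives the estimate with an extra factor $\prod\min(1,|t_{ij}|)^{-N}$. Apply this with slightly smaller $r$ and larger $A'$, and use Lemma \ref{lem:remove} on balls of small fixed radius.
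\end{proof}

We also need P\'olya's representation of functions of exponential type \cite[Ch.~5]{Boas}.

\begin{Lemma}\label{lem:Polya}
Let $\eps>0$.
\begin{enumerate}
\item[(a)] Let $a$ be holomorphic for $\Re\la_j\ge-\delta$, with $|a|\le\prod e^{-P\Re\la_j+A|\Im\la_j|}$. Let $\mathcal L$ be the boundary of the half-strip $\{\Re\kappa\ge P-\eps,\ |\Im\kappa|\le A+\eps\}$. Then
$$a(\la)=\int_{\mathcal L^l}B(\kappa)e^{-\inner\kappa\la}d\kappa\quad(\Re\la_j>-\delta),\qquad\text{with}\quad|B(\kappa)|\le Ce^{-\delta\tr\Re\kappa}.$$
\item[(b)] Let $m$ be entire, with $|m|\le(1+\|\la\|)^ne^{A\sum|\Im\la_j|}$. Then $m(\la)=\int e^{\inner\xi\la}d\tau(\xi)$ for a measure $\tau$ on $\{|\Re\xi_j|\le\eps,\ |\Im\xi_j|\le A+\eps\}$ whose total variation is bounded independently of $m$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $l=1$. In (a), put $B(\kappa)=\frac1{2\pi i}\int a(\zeta)e^{\kappa\zeta}d\zeta$. The integral is taken along the ray from $-\delta$ in the direction $i$, $1$ or $-i$, according as $\kappa$ is on the upper, vertical or lower side of $\mathcal L$. The bound is clear. For nonreal $\la$, integration in $\kappa$ leaves the integrals of $a(\zeta)e^{\kappa_\pm(\zeta-\la)}/(\zeta-\la)$ over the boundaries of two quadrants, where $\kappa_\pm$ are the corners of $\mathcal L$. With the appropriate orientation, Cauchy's formula gives $a(\la)$. In (b), integrate the Borel transform of $m$ over the boundary of the rectangle. For $l>1$, do the same in each variable.
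\end{proof}

\section{The functions of the second kind}\label{s:Q}

\begin{Prop}\label{prop:Q}
The function \eqref{eq:Q} extends holomorphically to
$$\Re\la_j>-1/(2l),\qquad \Re\theta_j>0,\qquad|\Im\theta_{ij}|<2\pi .$$
It is symmetric in $\la$ and in $\theta$, and continuous in $\alpha$. Moreover:
\begin{enumerate}
\item[(a)] Under the hypotheses of Lemma \ref{lem:GA}, with $\delta'<1/(2l)$ and $y_0\in\{0,\pi\}$,
$$|e^{iy_0\tr\la}Q_\la(t+iy+iy_0\one)|\le Ce^{-\inner\rho{t^+}+(\delta'+\eps)\tr t}\prod_je^{-(r-\eps)\Re\la_j+(A'+\eps)|\Im\la_j|}.$$
\item[(b)] Let $\la=\mu+\rho$, where $\mu_1\ge\dots\ge\mu_l$ are integers and $\la_l>-1/(2l)$. Then $e^{(s+\mu_l)\tr\theta}Q_\la$ is a holomorphic function of $x^{-1}$ in the unit polydisc, and
$$e^{s\tr\theta}Q_\la=c_A(\la)J_\mu(x^{-1})+\text{terms of higher degree in }x^{-1}.$$
If $t_j=\Re\theta_j\ge r>0$, then $|Q_\la(\theta)|\le C_{\la,r}\,e^{-\inner\rho{t^+}-\la_l\tr t}$.
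\end{enumerate}
\end{Prop}

\begin{proof}
We construct a solution of \eqref{eq:KZ}, with $-\la$ in place of $\la$, by integrating from infinity in the direction $\one$. The roots of $R_A^+$ do not occur in the equation for this direction. It reads $\partial_\one u=(\tau_0+M+B(\theta))u$, where $\tau_0=-\tr(\la+\rho)$ and
\begin{align*}
(Mu)_w&=\tr(\la-w\la)\,u_w+\sum_{\gamma\in R_N^+,\ w^{-1}\gamma>0}k_\gamma\gamma(\one)\,u_{r_\gamma w},\\
(Bu)_w&=-\sum_{\gamma\in R_N^+}k_\gamma\gamma(\one)\,\frac{u_w-u_{r_\gamma w}}{e^{\gamma(\theta)}-1}.
\end{align*}
The matrix $M$ is triangular with respect to the length in $W$. Its off-diagonal entries do not depend on $\la$, and its diagonal entries are of the form $2\sum_{j\in I}\la_j$. So, if $\Re\la_j\ge-\delta'$ and $2l\delta'<\kappa<1$, then $\|e^{-\tau M}\|\le Ce^{\kappa\tau}$ for $\tau\ge0$, uniformly in $\la$. The matrix $B$ is holomorphic in $x^{-1}$ on the unit polydisc and vanishes at the origin. Thus $\|B(\theta+\tau\one)\|\le Ce^{-\tau}$ for $\Re\theta_j\ge r$. We solve
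\begin{equation}\label{eq:Volterra}
U(\theta)=I-\int_0^\infty e^{-\tau M}B(\theta+\tau\one)U(\theta+\tau\one)\,d\tau
\end{equation}
by iteration. At $\theta+\tau\one$, the $n$-th term has norm at most $C^ne^{-n\tau}/\prod_{j=1}^n(j-\kappa)$. Therefore $U$ is holomorphic in $(\la,x^{-1})$, continuous in $\alpha$, and equal to $I$ at $x^{-1}=0$. It is bounded for $\Re\la_j\ge-\delta'$ and $\Re\theta_j\ge r$.

Define
$$u^0_w(\theta)=e^{-\frac s2\tr\theta}G^A_{-\la}(w^{-1}\theta)\quad(w\in S_l),\qquad u^0_w=0\quad(w\notin S_l),\qquad u=Uu^0 .$$
If $\gamma\in R_N^+$ and $r_\gamma w\in S_l$, then $w^{-1}\gamma<0$, because $S_l$ preserves $R_N^+$. It follows that $Mu^0=0$. It also follows that $u^0$ solves the system obtained from \eqref{eq:KZ} by replacing $\coth(\gamma/2)$ with $1$ for all $\gamma\in R_N^+$. Since $u^0(\theta+\tau\one)=e^{\tau\tau_0}u^0(\theta)$, equation \eqref{eq:Volterra} shows that $u$ satisfies the equation in the direction $\one$.

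Fix $\xi$, and let $v$ be the difference of the two sides of \eqref{eq:KZ} for $u$, at regular points. By flatness, $v$ satisfies the equation in the direction $\one$. By the property of $u^0$ just noted and Cauchy's estimates for $U-I$, we have $e^{-\tau\tau_0}v(\theta+\tau\one)=O(e^{-\tau})$. As $\kappa<1$, this function solves the homogeneous version of \eqref{eq:Volterra}, and iteration gives $v=0$. So $u$ solves the whole system.

Put $Q_\la=\frac{c_A(\rho)}{l!}\sum_wu_w$. This is a solution of the hypergeometric system. It is symmetric in $\theta$, since the construction is equivariant under $S_l$. Furthermore
$$\lim_{\tau\to\infty}e^{-\tau\tau_0}Q_\la(\theta+\tau\one)=c_A(\rho)e^{-\frac s2\tr\theta}\varphi^A_{-\la}(\theta).$$
Take $\la$ generic with all $\la_j>0$, and write $Q_\la=\sum_wb_w\Phi_{-w\la}$. The leading term of $e^{-\tau\tau_0}\Phi_{-w\la}(\theta+\tau\one)$ is $e^{\tau\tr(\la-w\la)}e^{-\frac s2\tr\theta}\Phi^A_{-w\la}(\theta)$. The functions $\Phi^A_{-w\la}$ are linearly independent, and $\tr(\la-w\la)>0$ for $w\notin S_l$. So $b_w=0$ for $w\notin S_l$ and $b_w=c_A(-w\la)$ for $w\in S_l$. This identifies $Q_\la$ with \eqref{eq:Q} and proves the symmetry in $\la$.

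Part (a) follows from Lemma \ref{lem:GA} and the bound on $U$. In (b), $e^{\frac s2\tr\theta}G^A_{-\la}$ is a multiple of $E^A_{-\mu}$, whose exponents lie in the convex hull of $-S_l\mu$. The assertions follow from this, from \eqref{eq:Jack} and from the properties of $U$. For the last one we use $\rho_j+\rho_{l+1-j}=s$.
\end{proof}

We call $\alpha$ \emph{generic} if $\rho_0\notin\mathbb Q+\mathbb Qk$. In that case, for $\mu,\nu\in\Z^l$,
\begin{equation}\label{eq:generic}
\|\mu+\rho\|=\|\nu+\rho\|\quad\Longrightarrow\quad|\mu|=|\nu| .
\end{equation}

\begin{Prop}\label{prop:biorth}
Let $f=\sum f_\nu p_\nu$ be periodic, $W$-invariant and holomorphic for $|\Re\theta_j|<P$, and let $0<r<P$. For $\la=\mu+\rho$ as in Proposition \ref{prop:Q}(b),
$$\frac1{l!(2\pi i)^l}\int_{r\one+\mathbb T}f\,Q_\la\,\Delta_N|\Delta_A|\,d\theta=f_\mu\prod_{i<j}\frac{\Gamma(\la_{ij}+1-k)}{\Gamma(\la_{ij}+1)},$$
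where $f_\mu=0$ if $\mu_l<0$.
\end{Prop}
\begin{proof}
The integrand is periodic by Proposition \ref{prop:Q}(b). Approximating $f$ by partial sums of its Laurent series, we may suppose that $f=p_\nu$. By continuity we may suppose that $\alpha$ is generic. Integration by parts shows that $L$ is symmetric for this pairing. There are no boundary terms, since $|\Delta_A|$ is absolutely continuous in each variable. By \eqref{eq:generic}, the integral vanishes unless $|\nu|=|\mu|$.

The weight $|\Delta_A|$ is invariant under simultaneous rotation of the $x_j$. So only the terms of $p_\nu Q_\la\Delta_N$ of total degree zero in $x$ contribute. If $|\nu|=|\mu|$, their sum is $c_A(\la)J_\nu(x)J_\mu(x^{-1})$, and \eqref{eq:Jacknorm} applies.
\end{proof}

\section{A residue formula}\label{s:residue}

\begin{Lemma}\label{lem:residue}
Let $-1<\sigma<\rho_0$. Let $F$ be symmetric and holomorphic for $\Re\la_j\ge\sigma$, with $|F|\le C\prod e^{-\eps\Re\la_j+A'|\Im\la_j|}$ for some $\eps>0$ and $A'<\pi$. Then
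$$\frac1{l!(2\pi i)^l}\int_{\sigma\one+i\R^l}\frac{F(\la)\prod_jg(\la_j)}{c_A(\la)c_A(-\la)}\,d\la
=\sum_{\mu\in\Lambda^+}(-1)^{|\mu|}d_0(\mu)\frac{F(\mu+\rho)}{c_A(\mu+\rho)} .$$
\end{Lemma}
\begin{proof}
The integrand is $\Psi=F\prod_jg(\la_j)\prod_{i<j}v(\la_{ij})$, where
$$v(\zeta)=\frac{\Gamma(k+\zeta)\Gamma(k-\zeta)}{\Gamma(\zeta)\Gamma(-\zeta)}.$$
At a fixed distance from the poles, Stirling's formula and the reflection formula give $|v(\zeta)|\le C(1+|\zeta|)^N$, and $|g(\zeta)|\le C(1+|\zeta|)^Ne^{-\pi|\Im\zeta|}$ for $\Re\zeta\ge\sigma$. These bounds justify the shifts of contour below.

Put $\zeta_0=\rho_0-k$. A \emph{chain} of length $p$ is a sequence $Z=(\zeta_1,\dots,\zeta_p)$ with $\zeta_i=\zeta_{i-1}+k+m_i$ and $m_i\in\Z^+$. Let $\Psi_Z$ be obtained from $\Psi$ by taking successively minus the residue at $\la_l=\zeta_1$, at $\la_{l-1}=\zeta_2$, and so on. It is symmetric in the remaining variables. For one of them, $\zeta$, the product $g(\zeta)\prod_{i\le p}v(\zeta-\zeta_i)$ equals
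\begin{equation}\label{eq:telescope}
\Gamma(k+\zeta_p-\zeta)\,\Gamma(1+\zeta)\prod_{i=1}^p(-1)^{m_i}\frac{\Gamma(1+\zeta-\zeta_i)}{\Gamma(1+\zeta-\zeta_{i-1}-k)}\,\frac{\Gamma(k+\zeta-\zeta_i)}{\Gamma(\zeta-\zeta_i)} .
\end{equation}
For $\Re\zeta\ge\sigma$ and $\Re\zeta>\zeta_p-\min(1,k)$, the only poles of this function are those of the first factor. They are simple, and they are the points which prolong the chain.

Let $\mathcal E=\rho_0+\{0,k,\dots,(l-1)k\}+\Z$. For $T\ge\sigma$ outside $\mathcal E$ put
$$S(T)=\sum_{p=0}^l\ \sum_{Z:\ \zeta_1,\dots,\zeta_p<T}\frac1{(l-p)!(2\pi i)^{l-p}}\int_{(T+i\R)^{l-p}}\Psi_Z .$$
This does not depend on $T$. To cross a point $e\in\mathcal E$, move the variables one at a time from $e-\eta$ to $e+\eta$, with $\eta$ small and $2\eta<\min(1,k)$. If $e$ prolongs $Z$, we collect $l-p$ integrals of $\Psi_{(Z,e)}$. By \eqref{eq:telescope}, their contours can all be moved to $e+\eta$ without meeting a pole. So they add up to the new term of $S$ indexed by $(Z,e)$.

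For $T$ near $\sigma$, $S(T)$ is the left-hand side of the formula. The residues are obtained from \eqref{eq:telescope} by replacing its first factor with $(-1)^{m_{p+1}}/m_{p+1}!$. Apart from $F$, they grow polynomially in $Z$. Let $T\to\infty$ at a fixed distance from $\mathcal E$. The terms with $p<l$ are then $O(T^Ne^{-\eps T})$ in total. The chains of length $l$ are the points $\mu+\rho$, read backwards. The product of their residues is $(-1)^{|\mu|}d_0(\mu)F(\mu+\rho)/c_A(\mu+\rho)$.
\end{proof}

For $a\in\Hs(A,P,\delta)$ with $\delta\le\frac12$, let $\wt a(\la)=\sum_\epsilon a(\epsilon\la)b(\epsilon\la)$. This function is $W$-invariant. Put
$$\Pi(\la)=\prod_j\la_j\prod_{i<j}(\la_i^2-\la_j^2).$$
The explicit formula for $b$ shows that $\Pi b$ is holomorphic for $|\Re\la_j|<\frac12$. On smaller closed tubes,
\begin{equation}\label{eq:bbound}
|\Pi(\la)b(\la)|\le C(1+\|\la\|)^Ne^{-\pi\sum|\Im\la_j|}.
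\end{equation}
Since $\Pi\wt a$ is skew, it is divisible by $\Pi$. So $\wt a$ is holomorphic for $|\Re\la_j|<\delta$. By Lemma \ref{lem:remove} it decays exponentially on smaller tubes. In particular it is a Schwartz function on $i\R^l$.

\begin{Prop}\label{prop:Watson}
Let $a\in\Hs(A,P,\delta)$ with $\delta\le\frac12$. The series \eqref{eq:series} converges normally for $|\Re\theta_j|<P$. For real $\theta$ with $|\theta_j|<P$,
\begin{equation}\label{eq:Watson}
f_a(\theta)=\frac1{|W|(2\pi i)^l}\int_{i\R^l}\wt a(\la)\varphi_\la(\theta)\frac{d\la}{c(\la)c(-\la)} .
\end{equation}
\end{Prop}
\begin{proof}
The convergence follows from \eqref{eq:pbound}. If $\rho_0>0$, then $1/c_N$ is holomorphic and of polynomial growth for $\Re\la_j\ge0$. By \eqref{eq:real}, Lemma \ref{lem:residue} applies with $\sigma=0$ and $F=a\,\varphi_\la(\theta)/c_N$. Averaging over the sign changes gives \eqref{eq:Watson}.

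If $\rho_0=0$, keep $\beta=-\frac12$ and let $\alpha$ decrease to $-\frac12$. The series is continuous in $\alpha$ by \eqref{eq:pbound}. Before averaging, the integrand has the form $H_\alpha(\la)\prod_j\la_j/(\rho_0^2-\la_j^2)$. Here $H_\alpha$ is continuous in $\alpha$, and is holomorphic with uniform exponential decay on a fixed tube around $i\R^l$. Averaging replaces $H_\alpha$ by its part which is odd in every variable, and this part is divisible by $\prod\la_j$. Since $|\la_j^2/(\rho_0^2-\la_j^2)|\le1$ on $i\R$, dominated convergence applies.
\end{proof}

\section{Multipliers on spaces of holomorphic functions}\label{s:mult}

\begin{Prop}\label{prop:mult}
Let $A_0,A_1\ge0$ and $0<2\eps<\min(1,P)$. Let $f=\sum f_\mu p_\mu$ be periodic, $W$-invariant and holomorphic on $D(A_0,P)^l$, with $|f|\le\omega_\delta$. Let $m$ be entire and $W$-invariant, with $|m(\la)|\le(1+\|\la\|)^ne^{A_1\sum|\Im\la_j|}$. Then
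$$m(T)f:=\sum_\mu m(\mu+\rho)f_\mu\,p_\mu$$
extends holomorphically to $D(A_0+A_1+\eps,P-\eps)^l$. It is bounded there by $C\omega_\delta$, with $C$ independent of $f$ and $m$.
\end{Prop}

\begin{proof}
Put $\eta=\eps/(l+1)$. For $0\le\tau\le1$ and $1\le j\le l$, let
$$D_j^\tau=D\big(A_0+\tau(A_1+\eta)+j\eta,\ P-\tau\eta-j\eta\big),\qquad
\Omega_\tau=\bigcup_{\sigma\in S_l}D^\tau_{\sigma(1)}\times\dots\times D^\tau_{\sigma(l)} .$$
The $\eta$-neighborhood of $D_{j+1}^\tau$ is contained in $D_j^\tau$, and $\Omega_\tau$ is periodic and $W$-invariant. Let $\mathcal B_\tau$ be the space of periodic holomorphic functions $F$ on $\Omega_\tau$ with finite norm $\sup|F|/\omega_\delta$.

We claim that $F\mapsto(F-r_\gamma F)/(1-e^{-\gamma})$ is bounded on $\mathcal B_\tau$, uniformly in $\tau$. The quotient is holomorphic, and the bound is clear where $\dist(\gamma(\theta),2\pi i\Z)\ge\eta/4$. Consider any other point $\theta$ of one of the products. If $\gamma=e_i\pm e_j$, name the indices so that $\theta_j$ lies in the larger of the two factors. Then $\theta_j$ is within $\eta/4$ of the smaller factor, so the closed disc of radius $\eta/2$ about $\theta_j$ lies in the larger one. If $\gamma=e_j$ or $2e_j$, this disc is close to the imaginary axis and lies in every factor. In both cases $\dist(\gamma,2\pi i\Z)\ge\eta/4$ on the boundary circle. Since $\log\omega_\delta$ is Lipschitz, the maximum principle in $\theta_j$ proves the claim.

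Let $|\Re\xi_j|\le\eta$ and $|\Im\xi_j|\le A_1+\eta$. By the claim, $V=T_\xi-\partial_\xi$ is bounded on $\mathcal B_\tau$, uniformly in $\tau$ and $\xi$. The translation $S_tF=F(\cdot+t\xi)$ maps $\mathcal B_\tau$ to $\mathcal B_{\tau+t}$ with norm at most $e^{Ct}$. Hence the series
$$F_{\xi,\tau}=\sum_{p\ge0}\ \int_{0<t_1<\dots<t_p<\tau}S_{\tau-t_p}VS_{t_p-t_{p-1}}\cdots VS_{t_1}f\;dt$$
converges in $\mathcal B_\tau$, the integrals being taken pointwise. Its norm is bounded independently of $\xi$ and $f$. Near $\mathbb T$ it solves $\partial_\tau F=T_\xi F$, with initial value $f$. By the symmetry of the Cherednik operators, the coefficient of $E_\nu$ in $F_{\xi,1}$ is $e^{\inner{\wt\nu}\xi}$ times that in $f$.

Integrate $F_{\xi,1}$ against the measure of Lemma \ref{lem:Polya}(b). The result lies in $\mathcal B_1$, and its coefficient of $E_\nu$ is $m(\wt\nu)=m(\nu^++\rho)$ times that of $f$. So it equals $m(T)f$ on $\mathbb T$. Finally, $\Omega_1$ contains $D(A_0+A_1+\eps,P-\eps)^l$.
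\end{proof}

\section{Proof of the Master Theorem and its converse}\label{s:proof}

\subsection{Coefficients of polynomial growth}

\begin{Lemma}\label{lem:zero}
Let $0<\delta<\frac12$. Let $a$ be symmetric and holomorphic for $\Re\la_j\ge-\delta$, with $|a(\la)|\le M(1+\|\la\|)^ne^{-P\tr\Re\la}$. Then $f_a$ extends holomorphically to $D(0,P)^l$. For small $\eps>0$ we have $|f_a|\le CM\omega_{\delta-\eps}$ on $D(\eps,P-\eps)^l$, with $C$ independent of $a$.
\end{Lemma}

\begin{proof}
By \eqref{eq:bbound} and Lemma \ref{lem:remove},
$$|\wt a(\la)|\le CM(1+\|\la\|)^Ne^{-\pi\sum|\Im\la_j|}\qquad(|\Re\la_j|\le\delta-\eps).$$
For regular $\la\in i\R^l$ we have $|c(w\la)|=|c(\la)|$. So Lemmas \ref{lem:Phi} and \ref{lem:remove} give
\begin{equation}\label{eq:phicomplex}
|\varphi_\la(\theta)|\le C|c(\la)|\,e^{A'\sum|\la_j|}
\end{equation}
on compact subsets of $\{|\Im\theta_j|<A'\}$, for each $A'<\pi$. Hence the integral \eqref{eq:Watson} is holomorphic on the tube $|\Im\theta_j|<\pi$. It agrees with the series on the part of the tube where $|\Re\theta_j|<P$. Extend it periodically to $S^l$, where $S=\{\Im\theta\notin\pi+2\pi\Z\}$, and call it $f$.

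At a point of the tube with $\Re\theta\in\mathfrak a^+$,
$$f(\theta)=\frac1{(2\pi i)^l}\int_{i\R^l}\wt a(\la)\Phi_\la(\theta)\frac{d\la}{c(-\la)} .$$
Translate the contour by $-(\delta-\eps)\one$. On the way, $1/c(-\la)$ is holomorphic and of polynomial growth, and Lemma \ref{lem:Phi} applies. With $d_j=\dist(\Im\theta_j,\pi+2\pi\Z)$, we obtain
\begin{equation}\label{eq:fbound}
|f(\theta)|\le CM\,\omega_{\delta-\eps}(\theta)\prod_jd_j^{-N}\prod_{\gamma\in R^+}\min(1,|\Re\gamma(\theta)|)^{-N}.
\end{equation}
By $W$-invariance this holds on $S^l$. Lemma \ref{lem:remove}, on balls of radius $\frac14\min d_j$, removes the last product at the cost of increasing $N$.

We now remove the slits. Let $\theta^*\in D(0,P)^l$ and $I=\{j:\theta_j^*\notin S\}$. Choose $r<1$ so that the closed discs $|\theta_j-\theta_j^*|\le r$, $j\in I$, lie in $\{|\Re\theta_j|<P\}$. Put
$$q(\theta)=\prod_{j\in I}\big((\theta_j-\theta_j^*)^2-r^2\big)^N.$$
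Each factor vanishes where the boundary circle meets the slit. So $qf$ is bounded on the product of these circles, locally uniformly in the other variables $\theta'\in S^{l-|I|}$. Its Cauchy integral over the circles is holomorphic on the product of the open discs with $S^{l-|I|}$. It equals $qf$ when the real parts of $\theta'$ lie in $]-P,P[$, because the series is then holomorphic on the closed discs. The set $S$ is connected modulo $2\pi i$. By the identity theorem in $\theta'$, the Cauchy integral equals $qf$ wherever both are defined. Thus $f$ extends to a neighborhood of $\theta^*$. These local extensions agree, since $S^l$ is dense.

The stated bound now follows from \eqref{eq:fbound} and Lemma \ref{lem:remove}, applied on balls of radius $\eps/2$.
\end{proof}

\subsection{Proof of Parts 1 and 3}
Let $a\in\Hs(A,P,\delta)$ and let $\eps$ be small. Put $A'=A+2\eps$, $P'=P-2\eps$ and $\delta'=\delta-2\eps$. By Lemma \ref{lem:Polya}(a),
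$$a(\la)=\int_{\mathcal L^l}B(\kappa)e^{-\inner\kappa\la}d\kappa,\qquad|B(\kappa)|\le Ce^{-(\delta-\eps)\tr t},$$
where $\kappa=t+iy$, with $t_j\ge P'$ and $|y_j|\le A'$.

By Demazure's theorem \cite{Demazure}, there are finitely many polynomials $\pi_\iota,\pi'_\iota$ such that
$$F=\sum_\iota\pi_\iota\cdot\frac1\Pi\sum_{w\in W}\det(w)\,(\pi'_\iota F)\circ w$$
for every polynomial $F$, and hence for every entire $F$. We apply this to $F(\la)=e^{-i\inner y\la}$. We get $e^{-i\inner y\la}=\sum_\iota\pi_\iota(\la)m_{\iota,y}(\la)$, where the $m_{\iota,y}$ are entire and $W$-invariant. By Lemma \ref{lem:remove}, they are bounded by $C(1+\|\la\|)^Ne^{A'\sum|\Im\la_j|}$, uniformly in $y$. Since $a$ is symmetric,
$$a(\la)=\sum_\iota\int_{\mathcal L^l}B(\kappa)\,m_{\iota,y}(\la)\,a_{\iota,t}(\la)\,d\kappa,\qquad
a_{\iota,t}(\la)=\frac1{l!}\sum_{\sigma\in S_l}\pi_\iota(\sigma\la)e^{-\inner t{\sigma\la}} .$$

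The function $a_{\iota,t}$ satisfies the hypothesis of Lemma \ref{lem:zero} with the constants $P'$, $\delta'$ and $M=Ce^{\delta'\tr t}$. By that lemma and Proposition \ref{prop:mult}, the function $m_{\iota,y}(T)f_{a_{\iota,t}}$ is holomorphic on $D(A+4\eps,P-4\eps)^l$ and bounded there by $Ce^{\delta'\tr t}\omega_{\delta-3\eps}$. It depends continuously on $\kappa$, by Montel's theorem and the continuity of its coefficients. Therefore
$$\sum_\iota\int_{\mathcal L^l}B(\kappa)\,m_{\iota,y}(T)f_{a_{\iota,t}}\,d\kappa$$
is holomorphic on the same domain and bounded by $C\omega_{\delta-3\eps}$. It has the same coefficients as $f_a$. As $\eps$ is arbitrary, Part 1 follows.

Both sides of \eqref{eq:Watson} are real analytic on $\R^l$, the right-hand side by \eqref{eq:phicomplex}. So that formula holds on all of $\R^l$. Then \eqref{eq:inversion} gives \eqref{eq:master} for $f=f_a$ and $\la\in i\R^l$. By \eqref{eq:real} and Part 1, the integral in \eqref{eq:master} converges absolutely and is holomorphic for $|\Re\la_j|<\delta$. This proves Part 3, once we know that every $f$ is of the form $f_a$.

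\subsection{Proof of Part 2}
We use Carlson's theorem \cite[Ch.~9]{Boas}: a function of exponential type on a right half-plane, of type less than $\pi$ on vertical lines, is zero if it vanishes on a real translate of $\Z^+$. Applied successively to $\la_1,\la_2,\dots,\la_l$, it shows that a function in any of our Hardy classes is determined by its values on $\Lambda^++\rho$. In particular $a\mapsto f_a$ is injective.

Let $f=\sum f_\mu p_\mu\in\cO(A,P,\delta)$. Denote by $I(\la)$ the right-hand side of \eqref{eq:FG} without the gamma factors, and by $F_\la(\theta)$ its integrand. The number $2-2\cosh\zeta$ lies in $]-\infty,0]$ only if $\Im\zeta\in2\pi\Z$. So the powers in $F_\la$ are holomorphic wherever the $\Im\theta_j$ are distinct modulo $2\pi$. If $t_j=\Re\theta_j\ge r$, their product with $\Delta_N$ is $O(e^{2\inner\rho{t^+}})$. The decay of $f$ and Proposition \ref{prop:Q}(a) now show that the integral converges for $\Re\la_j>-\delta$, and that $I\in\Hs(A'',r,\delta)$.

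We compute $I$ at $\la=\mu+\rho$, where $\mu_1\ge\dots\ge\mu_l$ are integers and $\la_l>-\delta$. Here $F_\la$ is periodic. For $T>r$, let $\chi_T$ be the $2\pi$-periodic Lipschitz function which equals $\min(\chi,T)$ for $|y|<A''$ and $T$ for $A''\le|y|\le\pi$. For $0\le\tau\le1$ put
$$\theta_j=r+\tau(\chi_T(y_j)-r)+i(\pi+y_j).$$
These points lie in $D(A,P)$. Write $\theta_j'=\partial\theta_j/\partial y_j$. Almost everywhere on $[-\pi,\pi]^l$,
$$\frac{\partial}{\partial\tau}\Big(F_\la(\theta)\prod_j\theta_j'\Big)=\sum_j\frac{\partial}{\partial y_j}\Big(F_\la(\theta)\,\frac{\partial\theta_j}{\partial\tau}\prod_{i\ne j}\theta_i'\Big).$$
On these curves $|\theta_{ij}|$ is comparable to $|y_{ij}|$, modulo periods. So the first derivatives of $F_\la$ have singularities of order at most $|y_{ij}|^{2k-1}$, which are integrable. The functions differentiated on the right are periodic and absolutely continuous in $y_j$. It follows that $\int F_\la\,d\theta$ does not depend on $\tau$.

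For $\tau=0$ this is the integral of Proposition \ref{prop:biorth}. For $\tau=1$ let $T\to\infty$. By Proposition \ref{prop:Q}(b), $|F_\la|\le Ce^{-\eps\tr t}$ on the contours, for some $\eps>0$. So the parts where some $t_j=T$ disappear, and the limit is the integral over $\mathcal C^l$. Therefore
\begin{equation}\label{eq:values}
I(\mu+\rho)=(-1)^{|\mu|}f_\mu\prod_{i<j}\frac{\Gamma(\la_{ij}+1-k)}{\Gamma(\la_{ij}+1)},
\end{equation}
with $f_\mu=0$ if $\mu_l<0$.

Let $m\ge1$ be an integer with $\rho_0-m>-\delta$. By \eqref{eq:values}, $I(\mu+\rho)=0$ whenever $\mu_1\ge\dots\ge\mu_{l-1}\ge0$ and $\mu_l=-m$. By Carlson's theorem, $I$ vanishes on the hyperplane $\la_l=\rho_0-m$. By symmetry it vanishes on each hyperplane $\la_j=\rho_0-m$. These finitely many hyperplanes carry all the poles of the gamma factors in \eqref{eq:FG}, and the poles are simple. Away from them the gamma factors grow polynomially. By the maximum principle, \eqref{eq:FG} defines a function $a\in\Hs(A'',r,\delta)$.

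Formula \eqref{eq:values} says that $f_\mu=(-1)^{|\mu|}d_0(\mu)a(\mu+\rho)$. By uniqueness, $a$ does not depend on $\mathcal C$. Letting $r\to P$ and $A''\to A$, we find that $a\in\Hs(A,P,\delta)$ and $f=f_a$. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Proof of Neumann's and Mehler's formulas}\label{s:kernel}

\noindent
Introduce the operators
$$\mathsf E_m=\sum_iz_i^m\partial_{z_i},\qquad \mathsf D_m=\sum_iz_i^m\partial_{z_i}^2+2k\sum_{i\ne j}\frac{z_i^m}{z_i-z_j}\partial_{z_i},\qquad
\mathsf M=\mathsf D_2+(\alpha+\beta+2)\mathsf E_1 .$$
In the coordinates $z$ we have $L=\mathsf M-\mathsf D_0+(\alpha-\beta)\mathsf E_0$. A superscript will indicate the variables on which an operator acts.

\begin{Lemma}
$L^z\cK=L^w\cK$.
\end{Lemma}
\begin{proof}
The operator $\mathsf M-s\mathsf E_1$ is the Laplacian of type $A$ in the variables $\log z_j$. So $J_\mu(z)$ and $\prod z_j^{-s}J_\mu(z^{-1})$ are both eigenfunctions of $\mathsf M$, with eigenvalue $\|\mu+\rho\|^2-\|\rho\|^2$. Hence $X=\mathsf M^z-\mathsf M^w$ annihilates $\cK$.

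Write Pieri's formula as $(\tr z)J_\mu=\sum_jB_{\mu,j}J_{\mu+e_j}$, and put $J^*_\mu=J_\mu/(h_\mu J_\mu(\one))$. We use the standard identities \cite[\S\S2--3]{BF}
$$\mathsf E_2J_\mu=\sum_j\big(\mu_j-(j-1)k\big)B_{\mu,j}J_{\mu+e_j},\qquad
\mathsf E_0J_\mu^*=\sum_jB_{\mu-e_j,j}J^*_{\mu-e_j}.$$
The first gives
$$(\mathsf E_2+s\tr z)J_\mu=\sum_j\frac{(s)_{\mu+e_j}}{(s)_\mu}B_{\mu,j}J_{\mu+e_j}.$$
On functions $\prod w_j^{-s}F(y)$ with $y=w^{-1}$, the operator $\mathsf E_0^w$ acts on $F$ as $-(\mathsf E_2^y+s\tr y)$. Comparing coefficients in \eqref{eq:kernel}, we see that $Y=\mathsf E_0^z-\mathsf E_0^w$ annihilates $\cK$.

Finally, $[\mathsf E_0,\mathsf D_m]=m\mathsf D_{m-1}$ and $[\mathsf E_0,\mathsf E_1]=\mathsf E_0$. So $[Y,[Y,X]]=2(\mathsf D_0^z-\mathsf D_0^w)$ annihilates $\cK$ as well.
\end{proof}

Write $\cK_w=\sum_\mu q_\mu(\eta)p_\mu$ on $\mathbb T$. By the lemma, $q_\mu$ is an eigenfunction of $L$ with the same eigenvalue as $Q_{\mu+\rho}$. The polynomial $J_\nu(z)-2^{-|\nu|}p_\nu$ has degree less than $|\nu|$. Put $y_j=e^{-\eta_j}$, so that $w_j^{-1}=2y_j/(1+y_j^2)$. Then $e^{s\tr\eta}q_\mu$ is a symmetric power series in $y$, whose part of lowest degree is
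$$2^{ls}(-1)^{|\mu|}\frac{(s)_\mu}{h_\mu}\,\frac{J_\mu(y)}{J_\mu(\one)} .$$
By Proposition \ref{prop:Q}(b) and \eqref{eq:Jack}, the difference
$$q_\mu-2^{ls}(-1)^{|\mu|}\frac{(s)_\mu}{h_\mu\,c_A(\rho)}\,Q_{\mu+\rho}$$
is $e^{-s\tr\eta}$ times a symmetric power series of order greater than $|\mu|$. If it is not zero, its part of lowest degree is an eigenfunction of the leading part $L^A+s\partial_\one$ of $L$. Expanding that part in Jack polynomials, we find a partition $\nu$ with $|\nu|>|\mu|$ and $\|\nu+\rho\|=\|\mu+\rho\|$. By \eqref{eq:generic}, the difference therefore vanishes for generic $\alpha$, and by continuity for all $\alpha$. Since $(s)_\mu=\prod_j\Gamma(\rho_0+\mu_j+\rho_j)/\Gamma(\rho_0+\rho_j)$, this proves \eqref{eq:Neumann}.

Formula \eqref{eq:Neumann} says that $\cK_w=f_a$ with
$$a(\la)=C_0\,Q_\la(\eta)\prod_j\frac{\Gamma(\rho_0+\la_j)}{\Gamma(1+\la_j)} .$$
By Proposition \ref{prop:Q}(a), $a\in\Hs(0,\min\eta_j,\delta)$. So Theorem \ref{thm:main} gives the extension of $\cK_w$, and shows that its transform is
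$$C_0\prod_j\Gamma(\rho_0+\la_j)\Gamma(\rho_0-\la_j)\sum_{\epsilon\in\{\pm1\}^l}c_N(-\epsilon\la)\,Q_{\epsilon\la}(\eta).$$
By \eqref{eq:Q}, the last sum is the Harish-Chandra expansion of $\varphi_\la(\eta)$. This proves \eqref{eq:Mehler}, and Theorem \ref{thm:kernel}. \qed

\section{The reductive case of type $A$}\label{s:cones}

\noindent
In this section $\rho_0=0$, so that $\rho_j=(l-j)k$, $s=(l-1)k$ and $g(\zeta)=-\pi/\sin\pi\zeta$. For the geometric values of $k$, the space $X_G$ is a symmetric cone and $X_U$ is the Shilov boundary of the associated bounded domain. This is the setting of the direct theorem of \cite{DGR}. Let
$$D^+(A,P)=\{x\in\C:\ |x|<e^P\ \text{ or }\ |\arg x|<\pi-A\}.$$

\begin{Thm}\label{thm:cones}
Let $0\le A<\pi$, $P>0$ and $0<\delta\le1$. The map
$$a\longmapsto f(x)=\sum_{\mu\in\Lambda^+}(-1)^{|\mu|}d_0(\mu)\,a(\mu+\rho)\,J_\mu(x)$$
is a bijection of $\Hs(A,P,\delta)$ onto the space of symmetric holomorphic functions on $D^+(A,P)^l$ which satisfy, for every small $\eps>0$,
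$$|f(x)|\le C_\eps\prod_j(1+|x_j|)^{-\rho_j-\delta+\eps}\qquad\big(|x_1|\ge\dots\ge|x_l|,\ \ x_j\in D^+(A+\eps,P-\eps)\big).$$
For $-\delta<\Re\la_j<0$ we have
$$c_A(\rho)\int_{\theta_1>\dots>\theta_l}f(e^\theta)\,e^{\frac s2\tr\theta}\varphi^A_{-\la}(\theta)\,\Delta_A\,d\theta=a(\la)\prod_j\frac{-\pi}{\sin\pi\la_j} .$$
\end{Thm}

\begin{proof}
We follow Section \ref{s:proof} and indicate the changes. For $0<\delta'<\delta$, Lemma \ref{lem:residue} with $\sigma=-\delta'$ and formula \eqref{eq:Jack} give, for real $\theta$ with $\theta_j<P$,
$$e^{\frac s2\tr\theta}f(e^\theta)=\frac{c_A(\rho)}{l!(2\pi i)^l}\int_{-\delta'\one+i\R^l}a(\la)\prod_jg(\la_j)\,\varphi_\la^A(\theta)\frac{d\la}{c_A(\la)c_A(-\la)} .$$
This replaces \eqref{eq:Watson}.

In Lemma \ref{lem:zero} no shift of contour is now needed. The expansion of $\varphi^A_\la$ gives \eqref{eq:fbound} with the weight $e^{-\inner{\rho+\delta'\one}t}$, where $t$ is the decreasing rearrangement of $\Re\theta$. The slits are removed for $\Re\theta_j<P$ as before. The Laurent coefficients of negative order of $f$ at $x_j=0$ vanish when the other variables are small, and hence identically. The maximum principle on the discs $|x_j|\le1$ then allows us to replace $t_j$ by $\max(t_j,0)$ in the weight.

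Proposition \ref{prop:mult} holds, with the same proof, for this weight and for the operators $T^A_\xi+\frac s2\tr\xi$. In the definition of the domains, $|\Re\theta|$ is replaced by $\Re\theta$. The functions obtained are bounded near $x_j=0$, so they are holomorphic there. The proof of Part 1, with $S_l$ in place of $W$, now gives the extension and the bound for $f$. The integral formula follows on $-\delta'\one+i\R^l$ from the inversion formula of type $A$. It extends to the stated tube by \eqref{eq:real} and the bound on $f$.

For the converse, take $Q_\la=c_A(\rho)e^{-\frac s2\tr\theta}\varphi^A_{-\la}$ and $\Delta_N=e^{s\tr\theta}$ in \eqref{eq:FG}. The estimates of Proposition \ref{prop:Q} hold for every $\delta'$, since now $U=I$. Proposition \ref{prop:biorth} reduces to \eqref{eq:Jacknorm}, and the gamma factors in \eqref{eq:FG} are equal to $1$. The rest of the proof of Part 2 is unchanged.
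\end{proof}

\section{Further remarks and open problems}\label{s:further}

\noindent
When $A=0$ and $f$ has sufficiently regular boundary values, the contour $\mathcal C$ can be collapsed onto the cut. Formula \eqref{eq:FG} then expresses $a$ as the integral of $Q_\la$ against a weighted $l$-fold jump of $f$. This has the form of the spherical Laplace transform of \cite{FHO}. The same function $a$ thus governs the Fourier series on $X_U$, the Fourier integral on $X_G$ and a Laplace transform, as in the rank-one theory of \cite{BV}.

The restriction $\delta\le1/(2l)$ comes from the construction of $Q_\la$; we expect Theorem \ref{thm:main} to hold for $\delta\le\frac12$. A more substantial question is to find a converse for the root systems $E_6$, $E_7$, $E_8$, $F_4$ and $G_2$. The product structure of our domains is special to the classical types, and we do not know what should replace it. The intrinsic description of the class used in \cite{OP} also remains open in rank greater than one.

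\end{document}
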